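\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{Convergence and divergence of the mean curvature flow of Killing graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the mean curvature flow of Killing graphs with prescribed contact angle to converge to a translating soliton. As an application, we extend the convergence theorem of Altschuler and Wu to every dimension, under a curvature condition which is sharp on balls. We also show that strict convexity does not suffice over domains of dimension at least three, for any constant angle other than $\pi/2$.
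\end{abstract}

\maketitle

\section{Introduction}

Consider a Riemannian manifold $M^{n+1}$, $n\ge2$, with a nowhere vanishing Killing field $Y$ whose orthogonal distribution is integrable. Fix a leaf $(P,\sigma)$ and a connected, relatively compact domain $\Omega\subset P$ with smooth nonempty boundary $\Gamma$. We assume that the flow lines through $\bar\Omega$ are complete. Using the flow parameter $s$, we work in $\bar\Omega\times\R$ with the metric $\sigma+\rho^2ds^2$, where $\rho=|Y|$. We set $\gamma=\rho^{-2}$ and write $\nu$ for the inward unit normal of $\Gamma$.

Let $\mathcal H\in C^\infty(\bar\Omega)$ and $\phi=\cos\theta\in C^\infty(\Gamma)$, with $0<\theta<\pi$. We study Killing graphs $\Sigma_t=\{s=u(x,t)\}$, with upward unit normal $N$ and mean curvature $H$, which move with normal velocity $nH-\mathcal H$ and satisfy $\langle N,\nu\rangle=\phi$ on the boundary. With $W=\sqrt{\gamma+|\nabla u|^2}$, the problem is
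\begin{equation}\label{flow}
u_t=Q[u]:=W\Big(\frac1\rho\dv\frac{\rho\nabla u}{W}-\mathcal H\Big)\ \text{ in }\Omega,\qquad
B[u]:=-\frac{\langle\nabla u,\nu\rangle}{W}=\phi\ \text{ on }\Gamma .
\end{equation}
Initial values $u_0$ are smooth and satisfy $B[u_0]=\phi$.

Let $U\subset\bar\Omega$ be nonempty, connected and relatively open. A \emph{soliton of speed $c$ on $U$} is a function $v\in C^\infty(U)$ with $Q[v]=c$ in $U$ and $B[v]=\phi$ on $U\cap\Gamma$. It is \emph{global} if $U=\bar\Omega$. It is \emph{descending} if $U\neq\bar\Omega$ and $v\to-\infty$ at $\bar U\setminus U$, and \emph{ascending} if the same holds with $+\infty$. Our main result applies to arbitrary data.

\begin{theorem}\label{main}
There are numbers $c_-\le c_+$ such that every solution of \eqref{flow} exists for all time and satisfies $t^{-1}\max u(\cdot,t)\to c_+$ and $t^{-1}\min u(\cdot,t)\to c_-$. Exactly one of the following holds.
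\begin{itemize}
\item[(I)] There is a global soliton $v$. It is unique up to an additive constant, and its speed is $c=c_+=c_-$. For every solution, $u-v-ct$ converges to a constant, exponentially fast in each $C^k(\bar\Omega)$.
\item[(II)] There are a descending soliton of speed $c_+$ and an ascending soliton of speed $c_-$, on disjoint sets $U_+$ and $U_-$. For every solution, $\osc u(\cdot,t)\to\infty$ and $u/t\to c_\pm$ locally uniformly in $U_\pm$.
\end{itemize}
Case {\rm(I)} occurs if and only if every descending soliton has strictly smaller speed than every ascending soliton.
\end{theorem}

To decide between the two cases we use the capillary functional
\[
\F(\psi)=\int_\Omega\rho\,|D\psi|+\int_\Omega\rho\mathcal H\psi-\int_\Gamma\rho\phi\psi,\qquad\psi\in BV(\Omega).
\]
For a set $E\subset\Omega$ of finite perimeter we put $\F(E)=\F(1_E)$. Infima and minimizers of $\F$ refer to such sets, modulo null sets. We call $S=\overline{\Omega\cap\partial E}\neq\emptyset$ a \emph{stable capillary hypersurface} if the following two conditions hold.
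\begin{itemize}
\item Outside a closed singular set, $S$ is a smooth hypersurface with boundary in $\Gamma$. The singular set is empty for $n\le3$ and has zero $(n-3)$-dimensional Hausdorff measure for $n\ge4$. The area of $S$ in balls of radius $r$ is $O(r^{n-1})$.
\item For deformations of $\bar\Omega$ supported away from the singular set, the first variation of $\F$ at $E$ is zero and the second is nonnegative.
\end{itemize}

\begin{theorem}\label{criteria}
{\rm(a)} One has $c_+>0$ if and only if $\inf\F<0$, and $c_-<0$ if and only if $\inf\F<\F(\Omega)$. The flow converges to a graph with $nH=\mathcal H$ and contact angle $\theta$ if and only if the minimizers of $\F$ are exactly $\emptyset$ and $\Omega$.

{\rm(b)} There is $\delta=\delta(\Omega,\sigma,\rho)>0$ such that {\rm(I)} holds whenever $\sup|\phi|+\sup|\mathcal H|\le\delta$.

{\rm(c)} If $\bar\Omega$ contains no stable capillary hypersurface, then {\rm(I)} holds.
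\end{theorem}

The next two theorems concern the Euclidean case $\Omega\subset\R^n$, $\rho=1$, $\mathcal H=0$. We write $H_\Gamma$ for the sum of the principal curvatures of $\Gamma$, and $\kappa^*$ for the largest value taken by a principal curvature on $\Gamma$.

\begin{theorem}\label{convex}
If $\Omega\subset\R^n$ is convex and
\begin{equation}\label{AW}
|\nabla\theta|<H_\Gamma-(n-2)\kappa^*\quad\text{on }\Gamma,
\end{equation}
then {\rm(I)} holds. In particular {\rm(I)} holds for every constant angle if all principal curvatures exceed $\frac{n-2}{n-1}\kappa^*$. On the unit ball \eqref{AW} reads $|\nabla\theta|<1$, and the constant $1$ cannot be increased.
\end{theorem}

\begin{theorem}\label{counter}
For every $n\ge3$ and every constant $\theta\ne\pi/2$ there is a bounded convex domain in $\R^n$, with real analytic boundary and positive principal curvatures, for which $c_-<c_+$. Over this domain there is no global soliton, and $\max|\nabla u(\cdot,t)|$ grows at least linearly for every solution.
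\end{theorem}

Theorems \ref{main} and \ref{criteria} improve the main theorem of Lira and Wanderley \cite{LW}. That theorem, which follows the Euclidean work of Huisken \cite{Hu} and Guan \cite{Gu}, gives long time existence in general and convergence for $\phi=0$, $\mathcal H=0$. Altschuler and Wu \cite{AW} proved convergence to a soliton over convex plane domains with $|\nabla\theta|$ smaller than the curvature of $\Gamma$, which is \eqref{AW} for $n=2$. Zhou \cite{Zh} extended this to nonnegatively curved surfaces. In higher dimensions, Gao, Ma, Wang and Weng \cite{GMWW} treated strictly convex domains with $\phi$ small together with its derivatives. There are further results for constant $\mathcal H$ \cite{GLX}, for Killing graphs under conditions relating the domain and the angle \cite{We}, and for Riemannian products \cite{CHHL}. The last paper also shows that in a product a global soliton, if there is one, attracts every solution.

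Theorem \ref{criteria}(b) requires no convexity, no curvature condition and no smallness of derivatives. To our knowledge, Theorem \ref{convex} is the first explicit convergence criterion for $n\ge3$ and $\mathcal H=0$ which allows arbitrary angles and assumes no symmetry. Theorem \ref{counter} completes the answer to the question raised by \cite{AW,GMWW}: for a constant angle, convergence holds over all strictly convex domains precisely when $n=2$ or $\theta=\pi/2$. We do not determine the best pinching constant for constant angles, nor the growth of $u$ outside $U_+\cup U_-$ in case (II).

Several ideas come from earlier work. The gradient estimate uses the method of Korevaar \cite{Ko}, as adapted in \cite{Gu,LW,CHHL}, and the approximation $Q[v]=\eps v$ is that of \cite{AW}. Waves living on a proper subset, and their relation to hypersurfaces of prescribed curvature, were studied for forced flows by Cesaroni and Novaga \cite{CN} and Cesaroni, Muratov and Novaga \cite{CMN}; see also \cite{GK}. The weighted functional of \cite{CN,CMN} is not available when $|Y|$ varies. The last assertion of Theorem \ref{main} has a finite dimensional analogue in \cite{Lin}. The condition on minimizers in Theorem \ref{criteria}(a) is that of Giusti \cite{Gi} for the stationary Euclidean problem. The counterexample uses the wedge phenomenon of Concus and Finn \cite{CF}.

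After the preliminaries of Section \ref{s-eq}, Sections \ref{s-height}--\ref{s-int} establish the a priori estimates. Theorems \ref{main}--\ref{counter} are then proved in Sections \ref{s-asy}--\ref{s-counter}, in this order. Three computations are postponed to the Appendix.

\section{Fundamental equations}\label{s-eq}

Extend $\phi$ smoothly to $\bar\Omega$ with $|\phi|\le\phi_0<1$. Let $d\in C^\infty(\bar\Omega)$ agree with the distance to $\Gamma$ near $\Gamma$ and satisfy $|\nabla d|\le1$, and put $Z=\phi\nabla d$. Functions and fields on $\bar\Omega$ are extended to $\bar\Omega\times\R$ invariantly under the flow of $Y$. On a graph we have
\[
N=\frac{\gamma Y-\nabla u}{W},\qquad \zeta:=\langle Y,N\rangle=\frac1W,\qquad nH=\frac1\rho\dv\frac{\rho\nabla u}{W}=\tr A,
\]
where $A=-\bar\nabla N$ and $\bar\nabla$ is the ambient connection. A superscript $T$ denotes the tangential part.

For $0\le\eps\le1$ we consider the more general problem
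\begin{equation}\label{eflow}
u_t+\eps u=Q[u],\qquad B[u]=\phi .
\end{equation}
Its graphs have normal velocity $nH-F$, where $F=\mathcal H+\eps s\zeta$. The substitution $(u,\phi,\mathcal H)\mapsto(-u,-\phi,-\mathcal H)$, which we call \emph{reflection}, preserves the form of the problem. It exchanges descending and ascending solitons and replaces $\F(E)$ by $\F(\Omega\setminus E)-\F(\Omega)$.

We use the standard theory of quasilinear oblique derivative problems \cite{Li1,Li2}. It gives a unique short time solution, of class $C^{2,1}$ up to $t=0$ and smooth for $t>0$, which continues while $u$ and $\nabla u$ remain bounded. Bounds for $\eps u$ and $\nabla u$ give bounds for all higher derivatives away from $t=0$. For stationary solutions these estimates are local in $\bar\Omega$.

\begin{lemma}\label{comp}
Let $U\subset\bar\Omega$ be connected and relatively open. Suppose that, on a compact time interval,
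\[
\partial_tu_1+\eps u_1-Q[u_1]\le\partial_tu_2+\eps u_2-Q[u_2]\ \text{ in }U,\qquad B[u_1]\le B[u_2]\ \text{ on }U\cap\Gamma,
\]
and that $u_1-u_2\to-\infty$ at $\bar U\setminus U$, uniformly in $t$. Then $e^{\eps t}\max_U(u_1-u_2)$ is nonincreasing. It is constant on a subinterval only if $e^{\eps t}(u_1-u_2)$ is constant there. In particular it is strictly decreasing if $U\ne\bar\Omega$.
\end{lemma}

\begin{proof}
The function $w=e^{\eps t}(u_1-u_2)$ satisfies $w_t\le a^{ij}w_{i;j}+b^iw_i$, with locally bounded coefficients and $a^{ij}$ locally uniformly positive. On $U\cap\Gamma$ it satisfies $\langle\beta,\nabla w\rangle\ge0$, where $\langle\beta,\nu\rangle>0$ because $\langle p,\nu\rangle/\sqrt{\gamma+|p|^2}$ has positive derivative in the direction $\nu$. The strong maximum principle and Hopf's lemma give the result.
\end{proof}

\section{Height estimates}\label{s-height}

Put $\Lambda=\max|Q[u_0]|+\max|u_0|$.

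\begin{proposition}\label{height}
A solution of \eqref{eflow} satisfies $|u_t|\le\Lambda e^{-\eps t}$ and $\eps|u|\le2\Lambda$.
\end{proposition}

\begin{proof}
By Lemma \ref{comp}, $e^{\eps t}\max|u(\cdot,t+\tau)-u(\cdot,t)|\le\max|u(\cdot,\tau)-u_0|$. Divide by $\tau$ and let $\tau\to0$ to get the first bound. The second follows by integration.
\end{proof}

\section{Boundary gradient estimates}

For constants $\alpha>0$ and $K\ge1$, define on $\Sigma_t$
\[
h=1-\langle Z,N\rangle\in[1-\phi_0,2],\qquad \Phi=\log h-\log\zeta+\alpha d+K(s+\Lambda t).
\]
In this section and the next, constants depend on the data and on $u_0$, but not on $\eps$, $t$ or $K$.

\begin{proposition}\label{boundary}
There is $\alpha$, independent of $K$, such that for $t>0$ the function $\Phi(\cdot,t)$ has no maximum at a boundary point where $W\ge K$.
\end{proposition}

\begin{proof}
At a boundary point, $e=\nu-\phi N$ is tangent to $\Sigma_t$ and points inward. We have $|e|^2=1-\phi^2=h$ and $Z^T=\phi e$, so
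\[
e(h)=\phi\langle Ae,e\rangle+O(1).
\]
Since $\langle Y,e\rangle=-\phi\zeta$, the vector $\tau=Y^T+\phi\zeta h^{-1}e$ is tangent to $\partial\Sigma_t$. Moreover $\tau=Y+O(\zeta)$. Differentiating $\langle N,\nu\rangle=\phi$ along $\tau$, and using $Y(\phi)=0$ and $[Y,\nabla d]=0$, we get
\[
\langle A\tau,e\rangle=\langle\bar\nabla_\nu Y,N\rangle+O(\zeta).
\]
Killing's equation gives $\langle\bar\nabla_eY,N\rangle=\langle\bar\nabla_\nu Y,N\rangle$. Hence
\[
e(\zeta)=\langle\bar\nabla_eY,N\rangle-\langle Ae,Y^T\rangle=\phi\zeta h^{-1}\langle Ae,e\rangle+O(\zeta),
\]
and so $e(\log h-\log\zeta)=O(1)$. Finally $e(d)=1-\phi^2$ and $e(s)=-\gamma\phi\zeta$. If $K\zeta\le1$, it follows that $e(\Phi)\ge\alpha(1-\phi_0^2)-C$, which is positive for large $\alpha$.
\end{proof}

\section{Interior gradient estimates}\label{s-int}

We now fix $\alpha$ as in Proposition \ref{boundary}.

\begin{proposition}\label{interior}
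If $K$ is large, the maximum of $\Phi$ on $\bar\Omega\times[0,T]$ is not attained at a point of $\Omega\times(0,T]$ where $W\ge K$.
\end{proposition}

\begin{proof}
Suppose it is. In this proof $\nabla$ and $\Delta$ are the operators of $\Sigma_t$, and $\Box=\partial_t-\Delta$, with $\partial_t$ taken along normal trajectories. Put $\ell=\alpha d+Ks$. We have
\[
\nabla h=AZ^T+O(1),\qquad\nabla\zeta=-AY^T+O(1),\qquad\nabla s=\gamma Y^T .
\]
At the maximum, $\nabla\log\zeta=\nabla\log h+\nabla\ell=O(K+|A|)$. Since $\zeta\le1/K$, this gives $|AY^T|\le C(1+|A|/K)$, and therefore $\langle\nabla h,\nabla\ell\rangle=O(K+|A|)$. Consequently
\[
|\nabla\log h|^2-|\nabla\log\zeta|^2=-|\nabla\ell|^2+O(K+|A|).
\]
Since $\eps s$ is bounded on $\Sigma_t$ and $Y(\mathcal H)=0$, we also have $F=O(1)$, $\nabla F=O(1+|A|)$ and
\[
\langle Y,\nabla F\rangle=-\zeta N(\mathcal H)+\eps\zeta\langle Y,\nabla s\rangle+\eps s\langle Y,\nabla\zeta\rangle=\zeta\,O(K+|A|).
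\]
Lemma \ref{evol} now yields
\[
0\le\Box\Phi=\frac{\Box h}{h}-\frac{\Box\zeta}{\zeta}+|\nabla\log h|^2-|\nabla\log\zeta|^2+\Box\ell+K\Lambda\le-\frac{|A|^2}{h}-|\nabla\ell|^2+C(K+|A|).
\]
For large $K$ we have $|\nabla s|^2=\gamma-\gamma^2\zeta^2\ge\gamma/2$, so $|\nabla\ell|^2\ge\gamma K^2/4-\alpha^2$. As $h\le2$, the right side above is negative for large $K$, a contradiction.
\end{proof}

\begin{proposition}\label{gradient}
Solutions of \eqref{eflow} exist for all time. With $C$ and $K$ independent of $\eps$ and $t$,
\begin{equation}\label{grad}
W\le Ce^{K(\max u(\cdot,t)-u)}\qquad\text{and}\qquad W\le Ce^{K(u-\min u(\cdot,t))}.
\end{equation}
For $0<\eps\le1$ there is $v_\eps\in C^\infty(\bar\Omega)$ with $Q[v_\eps]=\eps v_\eps$ and $B[v_\eps]=\phi$. It satisfies $\eps|v_\eps|\le C$ and \eqref{grad}, with constants independent of $\eps$.
\end{proposition}

\begin{proof}
Let $(x_0,t_0)$ maximize $\Phi$ on $\bar\Omega\times[0,t]$. By Propositions \ref{boundary} and \ref{interior}, either $t_0=0$ or $W(x_0,t_0)\le K$. By Proposition \ref{height}, $u(x_0,t_0)+\Lambda t_0\le u(x_0,t)+\Lambda t$. Hence $\Phi(x,t)\le\Phi(x_0,t_0)$ gives the first estimate, and reflection gives the second. Long time existence follows.

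For $\eps>0$, take the admissible initial value $u_0=-\rho^{-1}\phi(1-\phi^2)^{-1/2}d$. By Proposition \ref{height}, $u(\cdot,t)$ converges uniformly as $t\to\infty$ and $u_t\to0$. By \eqref{grad} the convergence is smooth. The limit is $v_\eps$.
\end{proof}

\section{Asymptotic behavior}\label{s-asy}

We now prove Theorem \ref{main}.

\emph{Construction of solitons.} Choose $\eps_j\to0$ such that $v_j=v_{\eps_j}$ satisfies $\eps_j\max v_j\to c_+$ and $\eps_j\min v_j\to c_-$ for some numbers $c_-\le c_+$. By \eqref{grad}, the functions $e^{K(v_j-\max v_j)}$ are uniformly Lipschitz, and their maximum is $1$. A subsequence converges uniformly to a function $g$. Let $U_+$ be a component of $\{g>0\}$. On compact subsets of $U_+$ the gradients of $v_j$ are bounded and $\eps_jv_j\to c_+$. Thus $v_j-\max v_j$ converges smoothly there to $v_+=K^{-1}\log g$, a soliton of speed $c_+$ which is global or descending.

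Likewise, a subsequence of $v_j-\min v_j$ converges on a set $U_-$ to a soliton $v_-$ of speed $c_-$, which is global or ascending. If $U_+$ meets $U_-$, then $\osc v_j$ is bounded and both solitons are global.

\emph{Growth rates.} Let $u$ solve \eqref{flow}. The function $v_j+t\eps_j\max v_j$ is a supersolution, so $\limsup t^{-1}\max u\le c_+$. Lemma \ref{comp} also gives $u\ge v_++c_+t-C$ on $U_+$. Hence $t^{-1}\max u\to c_+$, and $u/t\to c_+$ locally uniformly in $U_+$. The statements about $c_-$ follow by reflection.

\emph{The case of a global soliton.} Let $v$ be a global soliton of speed $c$. By Lemma \ref{comp}, $w=u-v-ct$ is bounded, so $c=c_\pm$, and $v$ is unique up to a constant. If $v'$ is a descending soliton of speed $c'$, then $\max(v'-v)+(c'-c)t$ is strictly decreasing, so $c'<c$. Similarly, ascending solitons have speed greater than $c$. In particular (II) fails.

By \eqref{grad}, all derivatives of $u-ct$ are bounded for $t\ge1$. So $w$ solves a linear, uniformly parabolic and uniformly oblique problem without zeroth order terms, whose coefficients are bounded in every $C^k$. We claim that, for some $\lambda<1$,
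\[
\osc w(\cdot,t+1)\le\lambda\osc w(\cdot,t)\qquad(t\ge1).
\]
Otherwise there are times $t_k$ for which the functions
\[
\frac{w(\cdot,t_k+t)-\min w(\cdot,t_k)}{\osc w(\cdot,t_k)}\in[0,1]
\]
have oscillation tending to $1$ at $t=1$. By Schauder estimates a subsequence converges on $\bar\Omega\times(0,1]$ to a solution of a problem of the same kind. This solution has values in $[0,1]$ and takes both values $0$ and $1$ at $t=1$, contradicting the strong maximum principle and Hopf's lemma.

The intervals $[\min w,\max w]$ are nested, so $w$ converges exponentially to a constant. Schauder estimates give the same rate in $C^k$. Thus (I) holds.

\emph{The remaining case.} If there is no global soliton, then $v_+$ is descending, $v_-$ is ascending, $U_+\cap U_-=\emptyset$ and $c_+\ge c_-$. It remains to show that $\osc u\to\infty$.

Suppose that $\osc u(\cdot,t_k)$ is bounded for some $t_k\to\infty$. The functions
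\[
m_+(t)=\max_{U_+}(v_++c_+t-u),\qquad m_-(t)=\max_{U_-}(u-v_--c_-t)
\]
are decreasing, and $m_++m_-\ge-\osc u-C$. Hence $m_+$ has a finite limit. It follows that $u(\cdot,t_k+t)-c_+t_k$ is bounded for $|t|\le1$. By \eqref{grad}, a subsequence converges smoothly for $0\le t\le1$ to a solution $u_\infty$. Then $\max_{U_+}(v_++c_+t-u_\infty)$ is constant in $t$, contrary to Lemma \ref{comp}. So (II) holds, and Theorem \ref{main} is proved. \qed

\section{Convergence criteria}\label{s-crit}

If $w$ is smooth and $B[w]=\phi$, the divergence theorem gives, for $\psi\in BV(\Omega)$,
\begin{equation}\label{green}
\F(\psi)+\int_\Omega\rho\psi\frac{Q[w]}{W}=\int_\Omega\rho\Big(|D\psi|-\Big\langle\frac{\nabla w}{W},D\psi\Big\rangle\Big)\ge0,
\end{equation}
where $W=\sqrt{\gamma+|\nabla w|^2}$. Take $w=v_j$, and let $f$ be a weak-$*$ limit of the bounded functions $\eps_jv_j/W$ along a subsequence. Then
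\begin{equation}\label{calib}
\F(\psi)\ge-\int_\Omega\rho f\psi,\qquad f\le\rho\max(c_+,0),\qquad f=\frac{c_+}{\sqrt{\gamma+|\nabla v_+|^2}}\ \text{ in }E_+:=U_+\cap\Omega .
\end{equation}

\begin{proposition}\label{Eplus}
The set $E_+$ has finite perimeter, and $\F(E_+)=-\int_{E_+}\rho f$. The first variation of $\F$ at $E_+$ vanishes for every smooth field $X$ tangent to $\Gamma$.
\end{proposition}

\begin{proof}
Write $v=v_+$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Put $\chi_L(s)=\chi(s/L)$ and $\psi_L=\chi_L(v)$. Then $\psi_L$ has compact support in $U_+$, and $\psi_L\to1_{E_+}$ in $L^1$ as $L\to\infty$. Identity \eqref{green} with $w=v$ gives
\[
0\le\F(\psi_L)+\int_\Omega\rho f\psi_L=\int_{E_+}\rho\chi_L'(v)\frac{|\nabla v|}{W}\big(W-|\nabla v|\big)\le\frac CL .
\]
The boundary term of $\F$ can be removed by writing
\begin{equation}\label{nobdry}
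\F(\psi)=\int_\Omega\rho\big(|D\psi|+\langle Z,D\psi\rangle\big)+\int_\Omega\big(\rho\mathcal H+\dv(\rho Z)\big)\psi .
\end{equation}
Since $|Z|\le\phi_0$, the total variations of $\psi_L$ are bounded, so $E_+$ has finite perimeter. Formula \eqref{nobdry} also shows that both $\F$ and $\F-(1-\phi_0)\int\rho|D\cdot|$ are lower semicontinuous in $L^1$. Semicontinuity of the first, with \eqref{calib}, gives $\F(E_+)=\lim\F(\psi_L)=-\int_{E_+}\rho f$. Semicontinuity of the second then gives $\int\rho|D\psi_L|\to\int\rho|D1_{E_+}|$.

Let $\Theta_\tau$ be the flow of $X$. By \eqref{nobdry} and a change of variables, $\frac d{d\tau}\F(\psi\circ\Theta_\tau)|_{\tau=0}$ is the integral of a continuous one-homogeneous function of $D\psi$, plus a term continuous in $L^1$. By Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}, it suffices to show that this derivative tends to zero for $\psi=\psi_L$. Consider
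\[
\mathcal G_L(v)=\int_\Omega\rho\big(\chi_L'(v)W+\mathcal H\chi_L(v)\big)-\int_\Gamma\rho\phi\chi_L(v).
\]
Integrating by parts and using $Q[v]=c_+$ and $B[v]=\phi$, we find
\[
\frac d{d\tau}\mathcal G_L(v\circ\Theta_\tau)\Big|_{\tau=0}=\int_{E_+}\rho\,\frac{X(v)}{W}\big(\gamma\chi_L''(v)-c_+\chi_L'(v)\big)=O(1/L).
\]
After the change of variables $\Theta_\tau$,
\[
\mathcal G_L(v\circ\Theta_\tau)-\F(\psi_L\circ\Theta_\tau)=\int_{E_+}\chi_L'(v)\,a_\tau\Big(\sqrt{\gamma_\tau+r_\tau^2}-r_\tau\Big).
\]
Here $a_\tau$ and $\gamma_\tau$ are smooth positive functions on $\bar\Omega$, independent of $L$, and $r_\tau=|\nabla(v\circ\Theta_\tau)|\circ\Theta_{-\tau}$ satisfies $|\partial_\tau r_\tau|\le Cr_\tau$. Since $r\big(1-r/\sqrt{\gamma+r^2}\big)\le\sqrt\gamma$, the derivative of this expression is $O(1/L)$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criteria}]
In case (II), both $E_+$ and its complement have positive volume. Also, since $c_-\le c_+$, we can always arrange $c_+\ge0$ by reflection.

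(a) If $c_+>0$, then $\F(E_+)<0$ by Proposition \ref{Eplus}. If $c_+\le0$, then $\F(E)\ge0$ for all $E$ by \eqref{calib}. The assertion on $c_-$ follows by reflection.

Suppose that the minimizers are exactly $\emptyset$ and $\Omega$, a condition invariant under reflection. In case (II) with $c_+\ge0$, the set $E_+$ would be a third minimizer. So (I) holds, and $c_+\le0\le c_-$ shows that $c=0$. Conversely, if a solution converges, then (I) holds with $c=0$. Identity \eqref{green} for the global soliton gives $\F(\Omega)=0$, and $\F(E)>0$ for every $E$ of positive perimeter.

(b) Here constants depend only on $\Omega,\sigma,\rho$, and $\delta\le1/2$. The function $\Psi=-2\delta(\max\sqrt\gamma)\,d$ satisfies $B[\Psi]\ge\delta$ and $|Q[\Psi]|\le C\delta$. Lemma \ref{comp} and reflection give $|c_\pm|\le C\delta$. In case (II) we may assume, by reflection, that $|E_+|\le|\Omega|/2$. Proposition \ref{Eplus} and the trace and Poincar\'e inequalities give
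\[
0<\int_\Omega|D1_{E_+}|\le C\delta\Big(|E_+|+\int_\Gamma1_{E_+}\Big)\le C\delta\int_\Omega|D1_{E_+}|.
\]
This is impossible for small $\delta$.

(c) Suppose that (II) holds, with $c_+\ge0$. By \eqref{calib} and Proposition \ref{Eplus}, $E_+$ minimizes $\F(E)+\int_E\rho f$. Hence
\begin{equation}\label{almost}
\F(E_+)\le\F(E)+C|E\triangle E_+|\ \text{ for all }E,\qquad\F(E_+)\le\F(E)\ \text{ for }E\subset E_+ .
\end{equation}
We use the following result of De Philippis and Maggi \cite{DM1,DM2}, combined with the interior theory recalled there. Let a set satisfy the first inequality in \eqref{almost}, with smooth data and $|\phi|<1$. Then, after modification on a null set, the closure $S$ of its boundary in $\Omega$ has area $O(r^{n-1})$ in balls of radius $r$. Outside a closed set, $S$ is a $C^{1,1/2}$ hypersurface with boundary in $\Gamma$, meeting $\Gamma$ at the angle $\theta$. The closed set is empty for $n\le3$ and has zero $(n-3)$-dimensional measure otherwise. (In charts, the weighted Riemannian perimeter is a regular elliptic integrand in their sense.)

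Here $S\ne\emptyset$ because $\Omega$ is connected. Its regular part is stationary by Proposition \ref{Eplus}, hence smooth. The second variation is a quadratic form in the outward normal component $\varphi$ of the deformation. Every smooth $\varphi\le0$ with compact support in the regular part arises from a flow which preserves $\Gamma$ and moves $E_+$ into itself. So the form is nonnegative on such $\varphi$, by the second inequality in \eqref{almost}. By approximation the same holds for Lipschitz $\varphi\le0$. The form takes the same value on $\varphi$ and $-|\varphi|$, so $S$ is stable.
\end{proof}

\section{Convex domains}

We first treat $n=2$, for an arbitrary Killing field.

\begin{proposition}\label{two}
Let $n=2$ and $\mathcal H=0$. Suppose that, in the metric $\rho^2\sigma$, the domain $\Omega$ has nonnegative Gauss curvature and the geodesic curvature of $\Gamma$ exceeds $|\nabla\theta|$. Then {\rm(I)} holds.
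\end{proposition}

\begin{proof}
The functional $\F$ is the unweighted capillary functional of $\rho^2\sigma$. So each component of a stable capillary curve is either a geodesic arc with ends on $\Gamma$ or a closed geodesic in $\Omega$. For an arc, Lemma \ref{second} with $\varphi=1$ gives a negative second variation. For a closed geodesic, a shortest segment joining it to $\Gamma$ would have negative second variation of length along its parallel normal field. Both are impossible, and Theorem \ref{criteria}(c) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
By Proposition \ref{two} we may assume $m:=n-1\ge2$. Condition \eqref{AW} forces all principal curvatures $\kappa_i$ of $\Gamma$ to be positive. After a dilation, we have for some $\delta>0$
\[
0<\kappa_i<1,\qquad H_\Gamma-|\nabla\theta|\ge m-1+\delta .
\]
Subtracting $1$ from the support function, we see that $\bar\Omega$ is the closed unit neighborhood of a smooth convex body $\Omega_0$, with principal radii $R_i=1/\kappa_i-1$. Let $\pi$ be the nearest point projection onto $\Omega_0$, and put
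\[
X(x)=x-\pi(x),\qquad r=|X|\le1 .
\]
The field $X$ is Lipschitz, vanishes on $\Omega_0$ and equals $-\nu$ on $\Gamma$. Outside $\Omega_0$ it is smooth, $\Pi=d\pi$ is symmetric and $\Pi X=0$. The other eigenvalues of $\Pi$ are $R_i/(R_i+r)\le1-r\kappa_i$. Hence
\begin{equation}\label{trace}
0\le\Pi\le I,\qquad\tr\Pi\le m-(m-1)r .
\end{equation}

Suppose that $S$ is a stable capillary hypersurface. We work on its regular part, which is minimal, with the notation of Lemma \ref{second}. Define
\[
p=\langle X,N\rangle,\qquad V=X-pN,\qquad g=\sqrt{1-p^2}>0 .
\]
On $\partial S$ we have $V=\sin\theta\,\mu$ and $g=\sin\theta$. Outside $\Omega_0$, let $Gw=(\Pi w)^T$ for tangent vectors $w$. Using $p\,\Pi N=-\Pi V$, we obtain
\[
\nabla V=I-G+pA,\qquad\dv V=m-\tr G,\qquad g\nabla g=-(G-pA)V .
\]
Set
\[
J=|\nabla g|^2-g^2|A|^2+(\dv V)^2-|\nabla V|^2+|AV|^2,\qquad\mathcal D=(m-1)\dv V-J .
\]
By \eqref{trace} and Lemma \ref{algebra}, outside $\Omega_0$ we have
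\begin{equation}\label{D}
\mathcal D\ge0,\qquad|A|^2\le C(1+\mathcal D).
\end{equation}
Almost everywhere on $S\cap\Omega_0$ we have $g=1$, $V=0$, $\nabla g=0$ and $\nabla V=0$. There $\mathcal D=|A|^2$, and \eqref{D} holds too.

Let $0\le\eta\le1$ be Lipschitz with compact support in the regular part. As in Reilly's formula \cite{Re}, we use the field $\Xi=(\dv V)V-\nabla_VV$. On $\partial S$ it satisfies $\langle\Xi,\mu\rangle=\sin^2\theta\,H_{\partial S}$. The Ricci identity and the Gauss equation $\Ric_S=-A^2$ give
\[
\int_{\partial S}\eta^2\sin^2\theta\,H_{\partial S}=\int_S\eta^2\big((\dv V)^2-\tr(\nabla V)^2+|AV|^2\big)+2\eta\langle\nabla\eta,\Xi\rangle .
\]
This identity involves only first derivatives of $V$. By approximation it holds for our Lipschitz field, which is smooth near $\partial S$. Since $\nabla V$ is symmetric, $\tr(\nabla V)^2=|\nabla V|^2$. We also have
\[
\int_{\partial S}\eta^2\sin\theta=\int_S\eta^2\dv V+2\eta\langle\nabla\eta,V\rangle .
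\]
Take $\varphi=\eta g$ in Lemma \ref{second} and insert these two identities. Since $\Xi$ and $g\nabla g$ are $O(1+|A|)$, stability gives
\[
\delta\int_{\partial S}\eta^2\sin\theta+\int_S\eta^2\mathcal D\le C\int_S|\nabla\eta|^2+\eta|\nabla\eta|(1+|A|).
\]
By \eqref{D} and Young's inequality,
\[
\delta\int_{\partial S}\eta^2\sin\theta\le C\int_S|\nabla\eta|^2+|\nabla\eta| .
\]

The singular set is empty or has zero $(m-2)$-dimensional measure. Covering it by small balls and using the area bound, we find cutoffs $\eta_k$ which tend to $1$ on the regular part and satisfy $\int_S|\nabla\eta_k|^2\to0$. Hence the regular part has no boundary. Minimality then gives $m\int_S\eta_k=-\int_S\langle\nabla\eta_k,x\rangle\to0$, so $S$ has zero area, which is absurd. By Theorem \ref{criteria}(c), case (I) holds.

For sharpness, let $\Omega$ be the unit ball in $\R^n$, $n\ge2$, and let $L>1$. Let $\beta$ be the latitude on $\Gamma$. Choose a smooth odd function $\omega$, constant near $\pm\pi/2$, with $|\omega|<\pi/2$ and $0\le\omega'\le L$, which is uniformly close to $\min(L\beta,\pi/2)$ for $\beta\ge0$. Put $\theta=\pi/2-\omega(\beta)$, so that $|\nabla\theta|\le L$ and $\F(\Omega)=0$. The integral of $\sin\beta$ over the upper hemisphere is the area of the equatorial disc, and the integral of $\phi=\sin\omega(\beta)$ is larger. So $\F$ is negative on the upper half ball, and $c_-<0<c_+$ by Theorem \ref{criteria}(a).
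\end{proof}

\section{A counterexample}\label{s-counter}

We prove Theorem \ref{counter}. By reflection we may assume $\theta<\pi/2$, so that $\phi>0$. We construct a convex body near which $c_-$ is bounded but $c_+$ is not.

Use coordinates $(x,y,z)\in\R^{n-2}\times\R\times\R$, and put
\[
k=\tan\theta,\qquad g(x,y)=k\sqrt{y^2+|x|^2/4}.
\]
Then $|\nabla g|\le k$, with equality only where $x=0$. Fix a compact convex body $\mathcal C$ which coincides with the cone $\{z\ge g\}$ in $\{z\le3\}$ and has smooth boundary away from the origin. Let $\mathcal N$ be its closed unit neighborhood.

\emph{A bound for $c_-$.} Put $q=y^2-2|x|^2$ and $\xi=z-1-\delta q$. On $\partial\mathcal C\cap\{1/2\le z\le2\}$,
\[
\frac{\langle\nabla\xi,\nu\rangle}{|\nabla\xi|}=\frac{1+\delta\langle\nabla q,\nabla g\rangle}{\sqrt{1+|\nabla g|^2}\sqrt{1+\delta^2|\nabla q|^2}} .
\]
For $\delta=0$ this is at least $\cos\theta$, with equality only where $x=0$. At those points its derivative in $\delta$ is $2k|y|\cos\theta>0$. By compactness, for small $\delta>0$,
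\begin{equation}\label{b1}
\langle\nabla\xi,\nu\rangle>\phi|\nabla\xi|\quad\text{on }\partial\mathcal C\cap\{1/2\le z\le2\}.
\end{equation}
Since $n\ge3$, we have $\Delta\xi=(4n-10)\delta\ge2\delta$. On the other hand, $\nabla^2\xi(e,e)=O(\delta^3)$ on $\mathcal N$ for $e=\nabla\xi/|\nabla\xi|$. So we can fix $\delta$ such that \eqref{b1} holds and
\begin{equation}\label{b2}
\Delta\xi-\nabla^2\xi(e,e)>0,\qquad|\delta q|\le1/4\qquad\text{on }\mathcal N .
\end{equation}
Let $\Psi_0\in C^\infty(\R^n)$ be a large multiple of a function whose gradient is $-\nu$ on $\partial\mathcal C\cap\{z\ge1/2\}$, so that
\begin{equation}\label{b3}
-\langle\nabla\Psi_0,\nu\rangle>\phi\sqrt{1+|\nabla\Psi_0|^2}\quad\text{on }\partial\mathcal C\cap\{z\ge1/2\}.
\end{equation}
Let $\beta$ be a smooth nonincreasing function on $(0,\infty)$, equal to $-\log$ near $0$ and to $0$ on $[1/2,\infty)$. Define $\Psi=\Psi_0+\beta(\xi)$ on $\{\xi>0\}$.

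We claim that $Q[\Psi]\le C_0$ on $\mathcal N\cap\{\xi>0\}$ for some $C_0>0$. Only small values of $\xi$ matter. There, with $a^{ij}=\delta^{ij}-\Psi_i\Psi_j/W^2$,
\[
Q[\Psi]=a^{ij}\frac{\xi_i\xi_j}{\xi^2}-\frac{a^{ij}\xi_{ij}}{\xi}+a^{ij}(\Psi_0)_{ij}.
\]
The first term is bounded, because $\nabla\xi/\xi=\nabla\Psi_0-\nabla\Psi$ and $a^{ij}\Psi_i\Psi_j<1$. The second is negative for small $\xi$ by \eqref{b2}, because $a^{ij}-(\delta^{ij}-e^ie^j)\to0$ as $\xi\to0$. The third is bounded. This proves the claim.

When convex bodies converge in the Hausdorff distance, limits of supporting hyperplanes are supporting hyperplanes. Hence $\mathcal C$ has a Hausdorff neighborhood $\mathcal U$ with the following property. Every smooth convex $\bar\Omega\in\mathcal U$ lies in $\mathcal N$, meets $\{\xi>0\}$, and satisfies the inequality in \eqref{b1} on $\Gamma\cap\{0\le\xi\le1/2\}$ and the inequality in \eqref{b3} on $\Gamma\cap\{\xi\ge0\}$. For such a domain,
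\[
-\langle\nabla\Psi,\nu\rangle>\phi\Big(\sqrt{1+|\nabla\Psi_0|^2}+|\beta'(\xi)||\nabla\xi|\Big)\ge\phi\sqrt{1+|\nabla\Psi|^2}\quad\text{on }\Gamma\cap\{\xi>0\}.
\]
Lemma \ref{comp} gives $u\le\Psi+C_0t+C$ on a component of $\bar\Omega\cap\{\xi>0\}$. Thus $c_-\le C_0$ for every smooth convex $\bar\Omega\in\mathcal U$.

\emph{Domains with large $c_+$.} For small $\lambda>0$, the convex body
\[
\mathcal C'=\{(x+x',\,y/(1+\lambda),\,z):\ (x,y,z)\in\mathcal C,\ |x'|\le\lambda\}
\]
lies in the interior of $\mathcal U$. In $\{|x|<\lambda,\ z<3\}$ it coincides with the wedge $z\ge k'|y|$, where $k'=(1+\lambda)k$. Note that $\phi\sqrt{1+k'^2}>1$.

Let $\eta(x)\ge0$ be smooth and supported in $\{|x|<\lambda\}$, with $\int\eta=1$. For small $b>0$ put $\psi=\eta(x)\max(b-z,0)$. Then
\[
\int_{\mathcal C'}\psi=\frac{b^3}{3k'},\qquad\int_{\mathcal C'}|\nabla\psi|=\frac{b^2}{k'}+O(b^3),\qquad\int_{\partial\mathcal C'}\psi=\frac{b^2\sqrt{1+k'^2}}{k'} .
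\]
So $-\F(\psi)/\int\psi$, computed on $\mathcal C'$, tends to $+\infty$ as $b\to0$. Fix $b$ for which it exceeds $C_0$.

For this $\psi$, the three integrals depend continuously on the convex body. Moreover, convex bodies with real analytic, positively curved boundary are dense; see \cite{Sc} for both facts. Choose such a body $\bar\Omega\in\mathcal U$ with $-\F(\psi)>C_0\int_\Omega\psi$. Then \eqref{calib} gives $c_+>C_0\ge c_-$. By Theorem \ref{main}, there is no global soliton and $t^{-1}\osc u\to c_+-c_->0$. Since $\osc u\le\operatorname{diam}(\Omega)\max|\nabla u|$, the proof is complete. \qed

\section{Appendix}

\begin{lemma}\label{evol}
Along a solution of \eqref{eflow}, with the notation of Proposition \ref{interior},
\[
\Box\zeta=\big(|A|^2+\overline{\Ric}(N,N)\big)\zeta+\langle Y,\nabla F\rangle,\qquad\Box h=(h-1)|A|^2-\langle Z,\nabla F\rangle+O(1+|A|).
\]
Moreover, $\Box d$ and $\Box s$ are bounded.
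\end{lemma}

\begin{proof}
We have $\partial_tN=-\nabla(nH-F)$, and the Codazzi equation gives $\dv A=\nabla(nH)-\overline{\Ric}(N)^T$. Hence, for an ambient field $X$ and an orthonormal tangent frame $e_i$,
\begin{align*}
\Box\langle X,N\rangle={}&|A|^2\langle X,N\rangle+\langle X,\nabla F\rangle-F\langle\bar\nabla_NX,N\rangle+2\sum_i\langle\bar\nabla_{e_i}X,Ae_i\rangle\\
&-\sum_i\langle\bar\nabla^2_{e_i,e_i}X,N\rangle-\overline{\Ric}(X^T,N).
\end{align*}
Taking $X=Z$ gives the second formula. For $X=Y$, Killing's equation annihilates the third and fourth terms and gives $\sum_i\langle\bar\nabla^2_{e_i,e_i}Y,N\rangle=-\overline{\Ric}(Y,N)$. This proves the first formula. Finally, an ambient function $\ell$ satisfies $\Box\ell=-F\,N(\ell)-\sum_i\bar\nabla^2\ell(e_i,e_i)$. The gradients of $d$ and $s$ are invariant under the flow of $Y$, so this is bounded for both.
\end{proof}

The next formula is due to Ros and Souam \cite{RS} for constant angles; compare \cite{KY} for variable angles.

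\begin{lemma}\label{second}
Let $\rho=1$ and $\mathcal H=0$, and let $S$ be the regular part of the boundary of a stationary set $E$. Let $N$ be its unit normal pointing out of $E$, with Weingarten map $A$. Let $\mu$ and $\bar\mu$ be the outward conormals of $\partial S$ in $S$ and in the wetted part of $\Gamma$, and put $H_{\partial S}=\dv_{\partial S}\mu$. The second variation of $\F$ for a compactly supported normal speed $\varphi$ is
\[
\int_S|\nabla\varphi|^2-\big(|A|^2+\Ric(N,N)\big)\varphi^2-\int_{\partial S}\Big(\frac{H_\Gamma-\bar\mu(\theta)}{\sin\theta}-H_{\partial S}\Big)\varphi^2 .
\]
\end{lemma}

\begin{proof}
Let $\beta$ be the contact angle along the deformation, so that $\cos\beta=\langle N,\nu\rangle$. The boundary moves along $\bar\mu$ with speed $\varphi/\sin\beta$, and
\[
\F'=-\int_S\varphi\tr A+\int_{\partial S}(\cos\beta-\cos\theta)\frac{\varphi}{\sin\beta}.
\]
At the stationary set, $\tr A=0$ and $\beta=\theta$. There $(\tr A)'=\Delta\varphi+(|A|^2+\Ric(N,N))\varphi$ and $\theta'=\bar\mu(\theta)\varphi/\sin\theta$. Differentiating $\cos\beta=\langle N,\nu\rangle$ gives
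\[
\beta'=-\mu(\varphi)+\frac{II(\bar\mu,\bar\mu)-\cos\theta\,\langle A\mu,\mu\rangle}{\sin\theta}\,\varphi,
\]
where $II=-\nabla\nu$ is the second fundamental form of $\Gamma$. Taking the divergence of $-\nu=\sin\theta\,\mu-\cos\theta\,N$ along $\partial S$, and using $\tr A=0$, we get
\[
II(\bar\mu,\bar\mu)-\cos\theta\,\langle A\mu,\mu\rangle=H_\Gamma-\sin\theta\,H_{\partial S}.
\]
Insert these formulas in $\F''=-\int_S\varphi(\tr A)'+\int_{\partial S}(\theta'-\beta')\varphi$ and integrate by parts.
\end{proof}

\begin{lemma}\label{algebra}
Let $m\ge2$, and let $A$ and $G$ be symmetric $m\times m$ matrices with $\tr A=0$ and $0\le G\le I$. Let $V\in\R^m$ and $|p|<1$, and put $r=\sqrt{p^2+|V|^2}$, $g^2=1-p^2$ and $\tau=\tr G$. Suppose that $r\le1$ and $\tau\le m-(m-1)r$. Then
\[
\mathcal D=(m-1)(m-\tau)-\frac{|(G-pA)V|^2}{g^2}+g^2|A|^2-(m-\tau)^2+|I-G+pA|^2-|AV|^2
\]
satisfies $\mathcal D\ge0$ and $|A|^2\le C(m)(1+\mathcal D)$.
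\end{lemma}

\begin{proof}
Put $\tilde A=A-pG$. Expanding the squares gives
\[
|G-pA|^2+g^2|A|^2=|\tilde A|^2+g^2|G|^2,\qquad|(G-pA)V|^2+g^2|AV|^2=|\tilde AV|^2+g^2|GV|^2 .
\]
Since $|I-G+pA|^2=m-2\tau+|G-pA|^2$, it follows that
\[
\mathcal D=\Big[|\tilde A|^2-\frac{|\tilde AV|^2}{g^2}\Big]+\Big[g^2|G|^2-|GV|^2+(m-1)\tau-\tau^2\Big].
\]
We have $g^2|G|^2-|GV|^2\ge(1-r^2)|G|^2\ge(1-r^2)\tau^2/m$. So the second bracket is at least
\[
\frac\tau m\big(m(m-1)-(m-1+r^2)\tau\big)\ge\frac{\tau r}{m}\big((m-1)^2+(m-1)r^2-mr\big).
\]
The last factor equals $(1-r)^2$ for $m=2$. It is positive for $m\ge3$, because then $(m-1)^2>m$.

Since $|V|\le g$, the first bracket is at least $|\tilde A|^2-\|\tilde A\|^2\ge0$, where $\|\cdot\|$ is the operator norm. Finally $|\tilde A-A|\le\sqrt m$, and $\|A\|^2\le\frac{m-1}{m}|A|^2$ because $\tr A=0$. Hence the first bracket is also at least $|A|^2/m-C(m)(1+|A|)$, which gives the second assertion.
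\end{proof}

\end{document}
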